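\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\ol}{\overline}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\bf Gorenstein projective modules over Morita context rings:\\[2pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guo and Xi determined exactly when the Gorenstein-projective modules over a noetherian Morita context ring with one zero bimodule homomorphism are described by two cokernels and three isomorphisms. We give a short, self-contained proof of their theorem, with the same hypotheses and conclusions. The ring is a split extension by an ideal of cube zero, the three isomorphisms express the vanishing of two Tor groups, and totally exact complexes can be lifted along the ideal one differential at a time. The lifting argument also applies to other split nilpotent extensions, among them certain noncommutative tensor products.
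\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Gorenstein-projective modules go back to the modules of G-dimension zero of Auslander and Bridger \cite{AB}, and were carried over to arbitrary rings by Enochs and Jenda \cite{EJ}. When a ring is assembled from smaller rings and bimodules, one would like to recognise its Gorenstein-projective modules from the pieces. Zhang \cite{Z} did this for triangular matrix Artin algebras, under a compatibility condition on the bimodule. Gao and Psaroudakis \cite{GP} obtained sufficient conditions for Morita context algebras in which both bimodule homomorphisms vanish. Guo and Xi \cite{GX} allowed one homomorphism to be non-zero, and found the precise conditions under which the expected description is valid.

The purpose of this note is to give a short proof of their result. As in \cite[Section 3]{GX}, rings are noetherian on both sides and modules are finitely generated. The terminology is recalled in Section \ref{sect2}.

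\begin{Theo}[{\cite[Theorem 1.1]{GX}}]\label{main}
Let $\Lambda_\psi$ be the ring of a Morita context $(A,B,{}_BM_A,{}_AN_B,0,\psi)$, where $A,B$ are noetherian and $M,N$ are finitely generated on each side. Put $I:=\Img(\psi)$, and suppose that $A=\Lambda\ltimes I$ for a subring $\Lambda$. Consider the following conditions on a $\Lambda_\psi$-module $(X,Y,f,g)$:
\begin{itemize}
\item[$(a)$] ${}_B\Coker(f)$ and ${}_\Lambda\Coker(g)$ are Gorenstein-projective;
\item[$(b)$] $\Img(f)\simeq M\otimes_A\Coker(g)$ over $B$, while $\Img(g)/IX\simeq N\otimes_B\Coker(f)$ and $IX\simeq I\otimes_A\Coker(g)$ over $A$.
\end{itemize}

{\rm (I)} The following two statements are equivalent.
\begin{itemize}
\item[$(1)$] The bimodules ${}_\Lambda N_B$, ${}_BM_\Lambda$, ${}_\Lambda I_\Lambda$ are weakly compatible. Moreover, the left $\Lambda_\psi$-modules $({}_AN,0,0,0)$, $({}_AI,0,0,0)$ and the right $\Lambda_\psi$-modules $(M_A,0,0,0)$, $(I_A,0,0,0)$ are semi-weakly compatible.
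\item[$(2)$] The Gorenstein-projective $\Lambda_\psi$-modules are exactly those satisfying $(a)$ and $(b)$.
\end{itemize}

{\rm (II)} If ${}_\Lambda N_B$, ${}_BM_\Lambda$, ${}_\Lambda I_\Lambda$ are weakly compatible, then every $\Lambda_\psi$-module satisfying $(a)$ and $(b)$ is Gorenstein-projective.
\end{Theo}

The proof in \cite{GX} works with the four components of a module. It builds a complete resolution from two applications of a horseshoe lemma, a pushout and block matrices, and for the converse it constructs left approximations by hand. None of these constructions is needed here. We write $\Lambda_\psi=R\oplus J$ with $R=\Lambda\times B$ and $J^3=0$, and reduce modulo $J$. The main observation is that a lift of three consecutive terms of a totally exact complex over $R$ can be prolonged in both directions (Lemma \ref{lift}). Conditions $(a)$ and $(b)$ supply these three terms. The converse comes down to Nakayama's lemma for $J$.

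The point of view of split, or cleft, extensions has been used for Gorenstein-projective modules by Kostas \cite{K} and Qin \cite{Q}. The closest result is \cite[Theorem II]{Q}. Under compatibility conditions of its own, it gives a necessary condition equivalent to the hypothesis on the module in our Theorem \ref{suff}, and proves it sufficient when $J^2=0$. For $\Lambda_\psi$ this means $\psi=0$. Tensor rings are treated in \cite{CL,DLST}. Lemma \ref{tor} below is modelled on the local flatness criterion \cite[Theorem 22.3]{Ma}, and correcting an arbitrary lift of a differential is a standard device of deformation theory (see, for example, \cite{Lo}). From \cite{GX} we take three ideas: using the noetherian hypothesis to interpret $(b)$, treating the $B$-component first in Theorem \ref{nec}, and testing $(2)$ on induced modules. No result of these papers is used in the proof.

Section \ref{sect2} fixes notation and translates $(a)$ and $(b)$. Theorem \ref{main} is proved in Section \ref{sect3}. Section \ref{sect4} records what the lifting argument gives for other rings.

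\section{Preliminaries}\label{sect2}

Modules are left modules unless stated otherwise, and maps are composed from right to left. Let $S$ be a noetherian ring. A \emph{complex of projectives} is a complex $\cpx{P}=(P^i,d^i)$ of finitely generated projective $S$-modules. We put
$$C^i(\cpx{P}):=\Coker(d^{i-1}\colon P^{i-1}\to P^i).$$
Such a complex is \emph{totally exact} if $\cpx{P}$ and $\Hom_S(\cpx{P},S)$ are exact. A module is \emph{Gorenstein-projective} if it is isomorphic to $C^0(\cpx{P})$ for a totally exact $\cpx{P}$.

If $\cpx{P}$ is exact, then its part in degrees at most $i$ is a projective resolution of $C^i(\cpx{P})$. Hence the cohomology groups of $\Hom_S(\cpx{P},E)$ are the groups $\Ext^1_S(C^i(\cpx{P}),E)$, and for a right module $E$ those of $E\otimes_S\cpx{P}$ are the groups $\Tor_1^S(E,C^i(\cpx{P}))$. The following facts are standard.

\begin{Lem}\label{basic}
$(1)$ An exact complex of projectives $\cpx{P}$ is totally exact if and only if all $C^i(\cpx{P})$ are Gorenstein-projective.

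$(2)$ Let $Q^{-2}\to Q^{-1}\to Q^0\to G\to 0$ be exact, with the $Q^i$ projective and $G$ Gorenstein-projective. Then $Q^{-2}\to Q^{-1}\to Q^0$ is part of a totally exact complex.
\end{Lem}

\begin{proof}
A Gorenstein-projective module $G$ has $\Ext^n_S(G,S)=0$ for all $n>0$, and (1) follows. For (2), take a totally exact $\cpx{F}$ with $C^0(\cpx{F})=G$. Replace its part in degrees at most $0$ by a projective resolution of $G$ that prolongs the given sequence. The new complex $\cpx{Q}$ is exact. The group $\Ext^1_S(C^i(\cpx{Q}),S)$ is $\Ext^1_S(C^i(\cpx{F}),S)=0$ for $i\ge0$, and is $\Ext_S^{1-i}(G,S)=0$ for $i<0$.
\end{proof}

\subsection{Morita context rings and their modules}

From now until the end of Section \ref{sect3} we are in the setting of Theorem \ref{main}, and we write
$$\Gamma:=\Lambda_\psi=\begin{pmatrix}A&N\\ M&B\end{pmatrix}.$$
This ring has matrix multiplication, with $nm=\psi(n\otimes m)$ and $mn=0$ for $m\in M$, $n\in N$. It is noetherian, being finitely generated over $A\times B$ on each side. From $NM=I$ and $MN=0$ we get $IN=MI=I^2=0$. Let $R:=\Lambda\times B$, a subring of $\Gamma$, and $J:=M\oplus N\oplus I$, an ideal. Then
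$$\Gamma=R\oplus J=R\oplus M\oplus N\oplus I\ \text{ as $R$-bimodules},\qquad J^2=I,\qquad J^3=0.$$
We regard $R$-modules as $\Gamma$-modules through $\Gamma\to\Gamma/J=R$. Thus $J/I=M\oplus N$ as $\Gamma$-bimodules. The four $\Lambda_\psi$-modules in Theorem \ref{main}(1) are the left modules $N$, $I$ and the right modules $M$, $I$.

A quadruple $(X,Y,f,g)$, with $f\colon M\otimes_AX\to Y$ and $g\colon N\otimes_BY\to X$, denotes the $\Gamma$-module $W=X\oplus Y$ on which $mx=f(m\otimes x)$ and $ny=g(n\otimes y)$. A bar denotes reduction modulo $J$, so that $\ol{W}=W/JW=R\otimes_\Gamma W$. Since $IW=IX=NMX\subseteq\Img(g)$, we have
$$JW=\Img(g)\oplus\Img(f),\qquad \ol{W}=\Coker(g)\oplus\Coker(f).$$
A complex over $R$ is a pair of complexes over $\Lambda$ and $B$, and it is totally exact if and only if both components are. So \emph{condition $(a)$ says that $\ol{W}$ is Gorenstein-projective over $R$}. Condition $(b)$ translates as follows.

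\begin{Lem}\label{tor}
A $\Gamma$-module $W$ satisfies $(b)$ if and only if
$$\Tor_1^\Gamma(\Gamma/I,W)=0=\Tor_1^\Gamma(R,W).$$
\end{Lem}

\begin{proof}
Multiplication gives a commutative diagram with exact rows and surjective vertical maps:
$$\begin{CD}
@. I\otimes_\Gamma W @>>> J\otimes_\Gamma W @>>> (J/I)\otimes_\Gamma W @>>> 0\\
@. @VV{\alpha}V @VV{\beta}V @VV{\gamma}V @.\\
0 @>>> IW @>>> JW @>>> JW/IW @>>> 0.
\end{CD}$$
The two Tor groups are $\Ker(\alpha)$ and $\Ker(\beta)$. By the snake lemma, they both vanish if and only if $\alpha$ and $\gamma$ are bijective. As $J$ annihilates $I$ and $J/I$, the sources of $\alpha$ and $\gamma$ are $I\otimes_R\ol{W}$ and $(M\oplus N)\otimes_R\ol{W}$. Hence $\alpha$ and the two components of $\gamma$ are surjections
\begin{gather*}
I\otimes_A\Coker(g)\lra IX,\qquad M\otimes_A\Coker(g)\lra\Img(f),\\
N\otimes_B\Coker(f)\lra\Img(g)/IX.
\end{gather*}
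A surjection between isomorphic noetherian modules is bijective. So these three maps are bijective exactly when $(b)$ holds.
\end{proof}

\subsection{Weakly and semi-weakly compatible modules}

\begin{Def}
Let $\cpx{P}$ be a complex of projectives over a ring $S$. We call a left (respectively, right) $S$-module $E$ \emph{$\cpx{P}$-exact} if $\Hom_S(\cpx{P},E)$ (respectively, $E\otimes_S\cpx{P}$) is exact. As in \cite{GX}, a module is \emph{semi-weakly compatible} if it is $\cpx{P}$-exact for every totally exact $\cpx{P}$, and a bimodule is \emph{weakly compatible} if it is semi-weakly compatible on both sides.
\end{Def}

Thus $\cpx{P}$ is totally exact if and only if $S$ is $\cpx{P}$-exact on both sides. Direct summands of $\cpx{P}$-exact modules are $\cpx{P}$-exact. The functors $\Hom_S(\cpx{P},-)$ and $-\otimes_S\cpx{P}$ send short exact sequences of modules to short exact sequences of complexes. So if two terms of a short exact sequence are $\cpx{P}$-exact, then so is the third.

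If $\cpx{P}$ is a complex of projectives over $\Gamma$, then $\ol{\cpx{P}}$ is one over $R$, and $C^i(\ol{\cpx{P}})=\ol{C^i(\cpx{P})}$. For a left, respectively right, $R$-module $L$ we have
\begin{equation}\label{change}
\Hom_\Gamma(\cpx{P},L)\simeq\Hom_R(\ol{\cpx{P}},L),\qquad L\otimes_\Gamma\cpx{P}\simeq L\otimes_R\ol{\cpx{P}}.
\end{equation}
Finally, by taking $\Lambda$- and $B$-components, the weak compatibility of ${}_\Lambda N_B$, ${}_BM_\Lambda$ and ${}_\Lambda I_\Lambda$ is equivalent to the condition
\begin{equation}
\text{$M$, $N$ and $I$ are weakly compatible $R$-bimodules.}\tag{$*$}
\end{equation}

\section{Proof of the main result}\label{sect3}

\subsection{Sufficient conditions for Gorenstein-projective modules}

Throughout this subsection we assume $(*)$.

\begin{Lem}\label{layers}
Let $\xi\colon P^{i-1}\to P^i\to P^{i+1}$ be a three-term complex of projectives over $\Gamma$ such that $\ol{\xi}$ is part of a totally exact complex over $R$. Then $E\otimes_\Gamma\xi$ and $\Hom_\Gamma(\xi,E)$ are exact in the middle for $E=J$ and for $E=\Gamma$.
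\end{Lem}

\begin{proof}
By \eqref{change} and $(*)$, the conclusion holds for $E=R$, $J/I$ and $I$. By the long exact cohomology sequence it passes to extensions, hence to $J$ and then to $\Gamma$.
\end{proof}

\begin{Lem}\label{lift}
Let $\cpx{Q}$ be a totally exact complex over $R$, and let $P^{-2}\to P^{-1}\to P^0$ be a complex of projectives over $\Gamma$ with reduction $Q^{-2}\to Q^{-1}\to Q^0$. Then it is part of a complex of projectives $\cpx{P}$ with $\ol{\cpx{P}}=\cpx{Q}$.
\end{Lem}

\begin{proof}
In the missing degrees put $P^j:=\Gamma\otimes_RQ^j$, so that $\ol{P^j}=Q^j$ for all $j$. Suppose that
$$P^{i-1}\xrightarrow{\ s\ }P^i\xrightarrow{\ t\ }P^{i+1}$$
lifts the corresponding part of $\cpx{Q}$ and that $ts=0$. By induction, it suffices to add one differential on either side.

\emph{On the left.} Lift $Q^{i-2}\to Q^{i-1}$ to any map $u\colon P^{i-2}\to P^{i-1}$. Then $su$ takes values in $JP^i$, and $t(su)=0$. Since $JP^j=J\otimes_\Gamma P^j$, the sequence $JP^{i-1}\to JP^i\to JP^{i+1}$ is exact by Lemma \ref{layers}. As $P^{i-2}$ is projective, $su=sv$ for some $v\colon P^{i-2}\to JP^{i-1}$. Then $u-v$ is again a lift, and $s(u-v)=0$.

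\emph{On the right.} Lift $Q^{i+1}\to Q^{i+2}$ to any map $u\colon P^{i+1}\to P^{i+2}$. Then $ut$ takes values in $JP^{i+2}$, and $(ut)s=0$. The module $JP^{i+2}$ is a direct summand of a finite direct sum of copies of $J$. So Lemma \ref{layers} gives $ut=vt$ for some $v\colon P^{i+1}\to JP^{i+2}$. Then $u-v$ is again a lift, and $(u-v)t=0$.
\end{proof}

\begin{Theo}\label{suff}
Assume $(*)$. If $W$ is a $\Gamma$-module such that $\ol{W}$ is Gorenstein-projective over $R$ and $\Tor_1^\Gamma(R,W)=0$, then $W$ is Gorenstein-projective. In particular, Theorem $\ref{main}${\rm (II)} holds.
\end{Theo}

\begin{proof}
Choose an exact sequence $P^{-2}\to P^{-1}\to P^0\to W\to 0$ with the $P^i$ projective. Its reduction is exact because $\Tor_1^\Gamma(R,W)=0$. By Lemma \ref{basic}(2), $\ol{P^{-2}}\to\ol{P^{-1}}\to\ol{P^0}$ is part of a totally exact complex $\cpx{Q}$. Lemma \ref{lift} extends $P^{-2}\to P^{-1}\to P^0$ to a complex of projectives $\cpx{P}$ with reduction $\cpx{Q}$. This complex is totally exact by Lemma \ref{layers} with $E=\Gamma$, and $C^0(\cpx{P})=W$. The last assertion follows from Lemma \ref{tor}.
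\end{proof}

\subsection{Necessary conditions for Gorenstein-projective modules}

\begin{Theo}\label{nec}
If statement $(1)$ of Theorem $\ref{main}$ holds, then every Gorenstein-projective $\Gamma$-module satisfies $(a)$ and $(b)$.
\end{Theo}

\begin{proof}
Let $W=C^0(\cpx{P})$ with $\cpx{P}$ totally exact, and let $e\in\Gamma$ be the identity of $B$. Since $JN=0=MJ$ in $\Gamma$, there are exact sequences of left and of right $\Gamma$-modules
$$0\lra N\lra\Gamma e\lra B\lra0,\qquad 0\lra M\lra e\Gamma\lra B\lra 0.$$
The first terms are $\cpx{P}$-exact by $(1)$, and the middle terms are summands of $\Gamma$. So $B$ is $\cpx{P}$-exact on both sides. By \eqref{change}, this says that the $B$-component of $\ol{\cpx{P}}$ is totally exact. As ${}_BM$ and $N_B$ are semi-weakly compatible over $B$, it follows from \eqref{change} that the left $\Gamma$-module $M$ and the right $\Gamma$-module $N$ are $\cpx{P}$-exact.

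Together with $(1)$, this shows that $M$, $N$ and $I$ are $\cpx{P}$-exact on both sides. Hence so are $J$, $\Gamma/I$ and $R=\Gamma/J$. By \eqref{change}, $\ol{\cpx{P}}$ is totally exact, which gives $(a)$ because $\ol{W}=C^0(\ol{\cpx{P}})$. The exactness of $(\Gamma/I)\otimes_\Gamma\cpx{P}$ and $R\otimes_\Gamma\cpx{P}$ gives $(b)$ by Lemma \ref{tor}.
\end{proof}

\begin{Theo}\label{equiv}
Statements $(1)$ and $(2)$ of Theorem $\ref{main}$ are equivalent.
\end{Theo}

\begin{proof}
Theorems \ref{suff} and \ref{nec} show that $(1)$ implies $(2)$. Now assume $(2)$.

\smallskip
{\bf Step 1.} \emph{If $\cpx{P}$ is totally exact over $\Gamma$, then $\ol{\cpx{P}}$ is totally exact over $R$.}

Each $C^i(\cpx{P})$ satisfies $(a)$ and $(b)$. By Lemma \ref{tor}, $\Tor_1^\Gamma(R,C^i(\cpx{P}))=0$ for all $i$, so $\ol{\cpx{P}}$ is exact. By $(a)$ and Lemma \ref{basic}(1), it is totally exact. In particular, $\Tor_n^\Gamma(R,W)=0$ for all $n>0$ and all Gorenstein-projective $W$.

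\smallskip
{\bf Step 2.} \emph{If $\cpx{Q}$ is totally exact over $R$, then $\cpx{P}:=\Gamma\otimes_R\cpx{Q}$ is totally exact over $\Gamma$.}

Put $G^i:=C^i(\cpx{Q})$ and $W^i:=C^i(\cpx{P})=\Gamma\otimes_RG^i$. Then $\ol{W^i}=G^i$, so $W^i$ satisfies $(a)$. For $K=I$ or $J$, the multiplication map $K\otimes_\Gamma W^i\to W^i$ is the map $K\otimes_RG^i\to\Gamma\otimes_RG^i$. It is injective because $K$ is a direct summand of $\Gamma_R$. So $W^i$ satisfies $(b)$ by Lemma \ref{tor}, and is Gorenstein-projective by $(2)$. By Lemma \ref{basic}(1), it remains to show that $\cpx{P}$ is exact.

Let $H:=H^i(\cpx{P})$ and $V:=\Img(d^i)$. There are exact sequences
$$0\lra H\lra W^i\lra V\lra0,\qquad 0\lra V\lra P^{i+1}\lra W^{i+1}\lra 0.$$
By Step 1, $\Tor_1^\Gamma(R,V)\simeq\Tor_2^\Gamma(R,W^{i+1})=0$, so $\ol{H}\to\ol{W^i}$ is injective. The map $\ol{W^i}\to\ol{P^{i+1}}$ is $G^i\to Q^{i+1}$, which is injective because $\cpx{Q}$ is exact. The composite of these two injections is zero. Thus $\ol{H}=0$, and $H=JH=J^3H=0$.

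\smallskip
{\bf Step 3.} \emph{Statement $(1)$ holds.}

For every totally exact $\cpx{Q}$ over $R$, Step 2 shows that the complexes
$$\Gamma\otimes_R\cpx{Q}\quad\text{and}\quad\Hom_R(\cpx{Q},\Gamma)\simeq\Hom_\Gamma(\Gamma\otimes_R\cpx{Q},\Gamma)$$
are exact. So the $R$-bimodule $\Gamma$ is weakly compatible, and so are its summands $M$, $N$ and $I$. This is $(*)$. By $(*)$, Step 1 and \eqref{change}, the modules $M$, $N$ and $I$ are also semi-weakly compatible over $\Gamma$ on both sides.
\end{proof}

Theorems \ref{suff} and \ref{equiv} together prove Theorem \ref{main}.

\section{Applications to split extensions and noncommutative tensor products}\label{sect4}

The proof of Theorem \ref{suff} makes little use of the matrix shape of $\Gamma$.

\begin{Prop}\label{split}
Let $\Gamma=R\oplus J$ be a noetherian ring, where $R$ is a subring and $J$ is a nilpotent ideal. Suppose that the $R$-bimodules $J^k/J^{k+1}$, $k\ge1$, are weakly compatible. Then a $\Gamma$-module $W$ is Gorenstein-projective whenever $W/JW$ is Gorenstein-projective over $R$ and $\Tor_1^\Gamma(R,W)=0$.
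\end{Prop}

\begin{proof}
Both $J$ and $\Gamma$ have finite filtrations whose factors are among $R$ and the $J^k/J^{k+1}$, so Lemma \ref{layers} holds. The proofs of Lemma \ref{lift} and of the first assertion of Theorem \ref{suff} then apply unchanged.
\end{proof}

Let $A$ and $D$ be noetherian rings, and let ${}_DM_A$ and ${}_AN_D$ be finitely generated on each side. Put $L:=M\otimes_AN$. The noncommutative tensor product considered in \cite[Section 4]{GX} is the ring
$$T=\begin{pmatrix}A&N\\ M&D\ltimes L\end{pmatrix},\qquad mn=m\otimes n\in L,\quad nm=0.$$
For this ring, two injectivity conditions can replace the three isomorphisms of \cite[Corollary 4.2]{GX}.

\begin{Koro}
Suppose that ${}_DM_A$, ${}_AN_D$ and ${}_DL_D$ are weakly compatible. A $T$-module $W=(X,Y,f,g)$ is Gorenstein-projective if

$(i)$ ${}_D\Coker(f)$ and ${}_A\Coker(g)$ are Gorenstein-projective, and

$(ii)$ $f$ and the map $N\otimes_D\Coker(f)\to X$ induced by $g$ are injective.
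\end{Koro}

\begin{proof}
Take $R=A\times D$ and $J=M\oplus N\oplus L$. Then $J^2=L$, $J^3=0$ and $W/JW=\Coker(g)\oplus\Coker(f)$. Let $e\in T$ be the identity of $A$. As a right $T$-module, $J$ is the direct sum of $M\oplus L\simeq M\otimes_AeT$ and of $N$, which is annihilated by $J$. Hence
$$J\otimes_TW\simeq(M\otimes_AX)\oplus(N\otimes_D\Coker(f)),$$
and $J\otimes_TW\to W$ is the direct sum of the two maps in $(ii)$. So $(ii)$ says that $\Tor_1^T(R,W)=0$, and Proposition \ref{split} applies.
\end{proof}

\end{document}
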